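# On N-wave Type Systems and Their Gauge Equivalent at the Critical Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $N$-wave equations related to any simple Lie algebra $\mathfrak g$, with the compact reduction, are shown to be globally well posed for arbitrary data in the scale invariant space $L^1$. Hence the gauge equivalent system $\mathcal S_t=f(\mathcal S)_x$ preserves absolute continuity. It does not preserve bounded variation: whenever the equations are nonlinear, there are continuous data of finite variation and arbitrarily small amplitude whose unique solution has infinite variation at a prescribed time. For two colliding packets in the three-wave system the exact threshold for an a priori $L^1$ bound is found.

## 1 Introduction and Preliminaries

A Lax pair can be written in different gauges, and each gauge gives its own form of the nonlinear equation. We compare two such forms at the regularity singled out by scaling.

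Let $\mathfrak g$ be a complex simple Lie algebra of rank $r$, with Cartan subalgebra $\mathfrak h$, roots $\Delta$ and Chevalley generators $E_\alpha$, where $E_\alpha^\dagger=E_{-\alpha}$. Let $J,I\in\mathfrak h$ be real, with $\alpha(J)>0$ for $\alpha\in\Delta_+$. For $q=\sum_{\alpha\in\Delta}q_\alpha$, $q_\alpha\in\mathbb CE_\alpha$, put
$$v_\alpha=\alpha(I)/\alpha(J),\qquad Vq=\sum_\alpha v_\alpha q_\alpha,\qquad |q|=\sum_\alpha|q_\alpha|.$$
The linear system
$$\psi_x=i(q-\lambda J)\psi,\qquad \psi_t=i(Vq-\lambda I)\psi\tag{1}$$
is compatible exactly when $q$ solves the $N$-wave equations
$$q_t-Vq_x=i[Vq,q].\tag{2}$$
Unless stated otherwise we impose the compact reduction $q^\dagger=q$.

Let $g$ be a unitary solution of (1) at $\lambda=0$. Then $\mathcal S=g^{-1}Jg$ lies on the orbit $\mathcal O$ of $J$ under the compact group and solves the gauge equivalent system
$$\mathcal S_t=f(\mathcal S)_x,\qquad f(g^{-1}Jg)=g^{-1}Ig.\tag{3}$$
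The two unknowns are related by
$$\mathcal S_x=ig^{-1}[J,q]g.\tag{4}$$

Gerdjikov, Grahovski and Kostov [1] obtained $f$ explicitly for the classical series, together with the scattering data and the solitons of (3); see also [2]. The system was studied by Ferapontov [3]. Terng and Thorbergsson [4] established the equivalence and its Hamiltonian theory for all compact algebras and Schwartz data. The inverse scattering method for (2) covers generic rapidly decaying potentials [5], was extended to spectral singularities in [6], and has a Weyl function version for locally bounded potentials [7].

The scaling $q\mapsto\kappa q(\kappa x,\kappa t)$ preserves the $L^1$ norm of $q$, which by (4) is comparable to the total variation of $\mathcal S$. This norm is not conserved. Small data are covered by Tartar's method [8]. To our knowledge the large data problem has not been settled, either for $q\in L^1$ or for $\mathcal S$ of bounded variation. The two problems turn out to have opposite answers.

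A *solution* of (2) is a distributional solution $q\in C(\mathbb R;L^1_{\rm loc})$ with $[Vq,q]\in L^1_{\rm loc}(\mathbb R^2)$. A *weak solution* of (3) is a measurable $\mathcal O$-valued function satisfying the equation and the initial condition in the usual integral sense.

**Theorem 1.** *Let $\mathfrak g$, $J$, $I$ be as above.*

*(a) For every Hermitian $q^{\rm in}\in L^1_{\rm loc}(\mathbb R)$, equation (2) has a unique global solution. The solution map is continuous from $L^1_{\rm loc}$ to $C(\mathbb R;L^1_{\rm loc})$. The same holds with $L^1(\mathbb R)$ in place of $L^1_{\rm loc}$.*

*(b) The solution map of (3) extends from smooth data to a continuous map $W^{1,1}_{\rm loc}(\mathbb R;\mathcal O)\to C(\mathbb R;W^{1,1}_{\rm loc})$. Its values are weak solutions, gauge equivalent to the solutions in (a).*

No assumption is made on the size of the data or on their spectrum. If $I\in\mathbb RJ$ the equations are linear. In every other case we have the following.

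**Theorem 2.** *Let $I\notin\mathbb RJ$ and $T,\varepsilon>0$. There is a continuous $\mathcal S^{\rm in}:\mathbb R\to\mathcal O$ of bounded variation, locally constant outside a compact interval, with these properties.*

*(a) Equation (3) has exactly one weak solution for $t\ge0$. It is locally Hölder continuous with every exponent below $1$, and $|\mathcal S-J|\le\varepsilon$ for $0\le t\le T$.*

*(b) The total variation of $\mathcal S(\cdot,t)$ is bounded for small $t$ and infinite at $t=T$.*

*Moreover, there is a sequence of smooth solutions of (2) whose $L^1$ norms are bounded at $t=0$ and tend to infinity at $t=T$.*

The nearest analogue of Theorem 1 is the large data theorem of Keel and Tao [9] for one-dimensional wave maps. We share its scheme, which combines a small data theory with non-concentration, but here non-concentration comes from the Lax pair. For other systems of conservation laws, resonant amplification of the total variation was found by Joly, Métivier and Rauch [10], and blow-up by Jenssen [11]; see the survey [12]. Our mechanism is different. It is a nonlinear form of the Wiener–Pitt phenomenon [13], modelled on the theorem that only entire functions operate on Fourier–Stieltjes transforms [14].

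In Section 2 we collect the local theory. In Section 3 we construct analytic solutions of (1) without poles and prove Theorem 1. Section 4 contains the proof of Theorem 2. In Section 5 we compute the exact threshold for $\mathfrak g\simeq\mathbf A_2$.

## 2 Local solutions and smooth solutions

Put $\partial_\alpha=\partial_t-v_\alpha\partial_x$. In components, (2) reads $\partial_\alpha q_\alpha=\mathcal B(q,q)_\alpha$, where
$$\mathcal B(q,q')_\alpha=\frac i2\sum_{\beta+\gamma=\alpha}(v_\beta-v_\gamma)[q_\beta,q'_\gamma].$$
If $\beta+\gamma=\alpha$, then $\beta(J)(v_\beta-v_\alpha)+\gamma(J)(v_\gamma-v_\alpha)=0$. Therefore
$$v_\alpha,\ v_\beta,\ v_\gamma\ \text{ are distinct in every nonzero term of }\mathcal B.\tag{5}$$

Fix $c>\max|v_\alpha|$. For an interval $B=[a,b]$, possibly unbounded, put
$$D_B=\{a+c|t|\le x\le b-c|t|\},\qquad \|q\|_X=\sum_\alpha\big(\|q_\alpha(\cdot,0)\|_{L^1(B)}+\|\partial_\alpha q_\alpha\|_{L^1(D_B)}\big).$$
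The next lemma is Tartar's argument [8]. It does not use the reduction.

**Lemma 1.** *There is $\delta>0$ such that, for complex data with $\|q^{\rm in}\|_{L^1(B)}\le\delta$, the Picard series converges in $X$ to a solution on $D_B$. Two such solutions satisfy $\|q-q'\|_X\le2\|q^{\rm in}-q'^{\,\rm in}\|_{L^1(B)}$. Smooth data give smooth solutions. Solutions of any size are determined by their data.*

*Proof.* Integration along characteristics gives $|q_\alpha(x,t)|\le\phi_\alpha(x+v_\alpha t)$ with $\sum\|\phi_\alpha\|_1\le\|q\|_X$. Using $x+v_\beta t$ and $x+v_\gamma t$ as coordinates, we get
$$\|\mathcal B(q,q')\|_{L^1(D_B)}\le C\|q\|_X\|q'\|_X.$$
This gives the first two claims.

By (5), the integral of $|\mathcal B(q,q)_\alpha|$ along an $\alpha$-characteristic is at most $C\|q\|_\infty\|q\|_X$. For small $\delta$, bounded data thus give bounded solutions, and a bounded solution of a semilinear hyperbolic system with smooth data is smooth.

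Finally, any solution has small $X$-norm on small diamonds. There the bilinear estimate gives uniqueness, which propagates by continuity in $t$. ∎

Let $\langle\cdot,\cdot\rangle$ be the Killing form. Smooth Hermitian solutions satisfy $\partial_t\langle q,q\rangle=\partial_x\langle Vq,q\rangle$. Hence the $L^2$ norm on the horizontal sections of $D_B$ is controlled by the data. By the Cauchy–Schwarz inequality, Lemma 1 can be iterated with a fixed step. So *smooth Hermitian data have global smooth solutions*.

## 3 Analytic solutions and non-concentration

The main step towards Theorem 1 is the following.

**Proposition 2.** *Let $B=[a,b]$ be compact, and let $\mathcal K$ be a family of smooth Hermitian data that is precompact in $L^1(B)$. Then $\int_x^{x+h}|q(y,t)|\,dy\to0$ as $h\to0$, uniformly over $\mathcal K$ and over horizontal segments in $D_B$.*

### 3.1 Algebraic and analytic tools

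Let $G$ be the simply connected group of $\mathfrak g$, with maximal unipotent subgroups $N_\pm$. We realize $G$ in the sum of its fundamental representations, with an orthonormal weight basis. Let $e_k^\pm$ be the highest and lowest unit vectors of the $k$-th representation, and $\omega_k^\pm$ their weights.

**Lemma 3.** *The matrix entries of $h\in G$ and of $h^{-1}$ are polynomials in the coordinates of the $2r$ vectors $he_k^\pm$.*

*Proof.* The stabilizer of the tuple $e=(e_k^\pm)$ is $N_+\cap N_-=\{1\}$. The weights $\omega_k^\pm$ sum to zero, so $Ze$ is orthogonal to $e$ for all $Z\in\mathfrak g$. By the Kempf–Ness theorem [15], such a vector has a closed orbit. Thus $h\mapsto he$ is an isomorphism of $G$ onto a closed subvariety. ∎

Let $W$ be the Banach algebra of matrix functions $\int K(s)e^{i\lambda s}ds$ with $K\in L^1(\mathbb R)$, normed by $\|K\|_1$. We call $K$ the kernel. Let $W_+$ be the subalgebra with kernels supported in $s\ge0$. It consists of those elements of $W$ that extend boundedly and holomorphically to $\operatorname{Im}\lambda>0$.

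We use the Gohberg–Krein theorem [16]: every $\Theta\in1+W$ that is positive definite on $\mathbb R$ has a unique factorization
$$\Theta=m^\dagger m,\qquad m^{\pm1}\in1+W_+.$$
The factor $m$ depends continuously on $\Theta$. Indeed, for $\Theta'$ near $\Theta$ the function $(m^\dagger)^{-1}\Theta'm^{-1}$ is near $1$, and a Neumann series factorizes it with factors near $1$.

For a point $p=(x,t)$ write $\xi(p)=xJ+tI$. Let $U(p',p;\lambda)$ be the transition matrix of (1) from $p$ to $p'$. It is entire in $\lambda$ and unitary for real $\lambda$.

Suppose that $\mu=\xi(p')-\xi(p)$ satisfies $\alpha(\mu)>0$ for all $\alpha\in\Delta_+$. Along the straight segment, (1) becomes $\psi'=i(\tilde q-\lambda\mu)\psi$, $0\le s\le1$, with $\tilde q$ Hermitian. For $y=\operatorname{Im}\lambda\ge0$ the Hermitian part of the coefficient is $y\mu$. Hence, in the $k$-th representation,
$$\|U\|\le e^{y\omega_k^+(\mu)},\qquad \|U^{-1}\|\le e^{-y\omega_k^-(\mu)}.\tag{6}$$

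The $n$-th term of the Dyson series of $e^{i\lambda\mu}U$ is a sum of integrals
$$i^n\int_{s_1<\dots<s_n}e^{i\lambda\sum_js_j\alpha_j(\mu)}\,\tilde q_{\alpha_n}(s_n)\cdots\tilde q_{\alpha_1}(s_1)\,ds.$$
The linear form in the exponent is nonzero. So this term lies in $W$, with norm at most $(C\|\tilde q\|_1)^n/n!$. Thus
$$U^{\pm1}-e^{\mp i\lambda\mu}\in W,\quad\text{continuously in }\tilde q\in L^1.\tag{7}$$

### 3.2 An analytic solution without poles

Identify $a,b$ with the points $(a,0),(b,0)$. Put $U_0=U(b,a)$ and $\mu_0=(b-a)J$.

**Lemma 4.** *To each datum in $\mathcal K$ one can assign an entire $N_+$-valued function $\nu\in1+W_+$ such that the vectors $e^{i\lambda\omega_k^-(\mu_0)}U_0\nu e_k^-$ are bounded in $\operatorname{Im}\lambda\ge0$. These functions $\nu$ form a precompact subset of $1+W_+$.*

*Proof.* Put
$$u_k=e^{-i\lambda\omega_k^-(\mu_0)}U_0^{-1}e_k^-,$$
and let $d_k$ be the component of $u_k$ along $e_k^-$. By (6) and (7), $u_k-e_k^-$ has entries in $W_+$ and ranges over a precompact set. Choose $R$ so large that $\|d_k(\cdot+iR)-1\|_W\le\frac12$ for all $k$ and all data in $\mathcal K$.

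For $y\ge R$ no $d_k$ vanishes. So $U_0^{-1}$ has a Gauss decomposition with left factor $n(\lambda)\in N_+$, and
$$ne_k^+=e_k^+,\qquad ne_k^-=u_k/d_k.$$
By Lemma 3, $n(\cdot+iR)$ ranges over a precompact subset of $1+W_+$. Moreover, $e^{i\lambda\omega_k^-(\mu_0)}U_0ne_k^-=e_k^-/d_k$ is bounded for $y\ge R$.

The logarithm is a polynomial on $N_+$. Hence $\log n=\int_0^\infty\kappa(s)e^{i\lambda s}ds$ with $e^{-Rs}\kappa\in L^1$. Define
$$\nu(\lambda)=\exp\int_0^\ell\kappa(s)e^{i\lambda s}ds,\qquad \ell=\max_k(\omega_k^+-\omega_k^-)(\mu_0).$$
These functions form a precompact set, and $\nu-n=O(e^{-\ell y})$ for $y\ge R$. By (6), replacing $n$ with $\nu$ preserves the bound for $y\ge R$. For $0\le y\le R$ all the factors are bounded. ∎

The passage to $y\ge R$ is used in the theory of generalized Weyl functions [7], and the truncated kernel plays the role of Krein's accelerant [17]. Together they make the discrete spectrum and the spectral singularities irrelevant.

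For $p\in D_B$ put $\mu=\xi(p)-\xi(a)$ and
$$m(p;\lambda)=U(p,a;\lambda)\,\nu(\lambda)\,e^{i\lambda\mu}.$$
Since $c>\max|v_\alpha|$, both $\mu$ and $\mu_0-\mu$ are positive on $\Delta_+$, unless $p$ is $a$ or $b$, where one of them is zero. We have
$$me_k^+=e^{i\lambda\omega_k^+(\mu)}U(p,a)e_k^+,\qquad me_k^-=e^{i\lambda\omega_k^-(\mu)}U(b,p)^{-1}U_0\nu e_k^-.$$
By (6) and Lemma 4, these vectors are bounded in the upper half-plane. By Lemma 3, so are $m$ and $m^{-1}$. On the real axis, (7) gives $m^{\pm1}\in1+W$. Therefore $m^{\pm1}\in1+W_+$.

For real $\lambda$ the matrix $U$ is unitary, so
$$m^\dagger m=e^{-i\lambda\mu}\,\nu^\dagger\nu\,e^{i\lambda\mu}.\tag{8}$$
Conjugation by $e^{i\lambda\mu}$ translates the kernels of the matrix entries, and translation is continuous in $L^1$. Hence the right side of (8) ranges over a precompact subset of $1+W$ whose closure consists of positive definite functions. By continuity of the factorization, *the functions $m(p;\cdot)$ range over a precompact subset of $1+W_+$*. If $K(p,s)$ is the kernel of $m-1$, it follows that
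$$\eta(h):=\sup_{\mathcal K,\ p\in D_B}\int_0^h|K(p,s)|\,ds\longrightarrow0\qquad(h\to0).\tag{9}$$

### 3.3 Proof of Proposition 2 and Theorem 1

*Proof of Proposition 2.* The function $m$ satisfies $m_x=iqm-i\lambda[J,m]$. For $\alpha\in\Delta_+$ choose a nonzero entry $(j,l)$ of $E_\alpha$, and put $\sigma=\alpha(J)$. At fixed $t$, integration gives
$$e^{i\lambda\sigma h}m_{jl}(x+h)-m_{jl}(x)=i\int_0^he^{i\lambda\sigma s}\big(q+q(m-1)\big)_{jl}(x+s)\,ds.$$
Compare the kernels of the two sides on $[0,\sigma h]$. The first term on the left contributes nothing there. Hence
$$\int_x^{x+h}|q_{jl}|\le C\eta(\sigma h)\Big(1+\int_x^{x+h}|q|\Big).$$
Sum over $\alpha$ and use $q^\dagger=q$. By (9), the last integral can be absorbed when $h$ is small, and $\int_x^{x+h}|q|\le C\eta(Ch)$. ∎

*Proof of Theorem 1.* Let $\mathcal K$ be as in Proposition 2. Choose $h$ so that the $L^1$ norm on every horizontal segment of length $h$ in $D_B$ is at most $\delta$. Apply Lemma 1 to finitely many layers of small diamonds. This gives
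$$\|q-q'\|_X\le C_{\mathcal K}\|q^{\rm in}-q'^{\,\rm in}\|_{L^1(B)}$$
for data in $\mathcal K$.

The smooth solution map is therefore Lipschitz on precompact sets, and it extends continuously to all Hermitian data in $L^1(B)$. The bilinear estimate shows that the limits are solutions, and Lemma 1 gives uniqueness. As $B$ is arbitrary, (a) follows for $L^1_{\rm loc}$. For $L^1(\mathbb R)$, apply Lemma 1 also on two half-lines where the datum is small.

For (b), lift $\mathcal S^{\rm in}$ by solving $g^{-1}g_x=\operatorname{ad}_{\mathcal S}^{-1}\mathcal S_x$ with $g(0)^{-1}Jg(0)=\mathcal S^{\rm in}(0)$. Then $q^{\rm in}=-ig_xg^{-1}$ is off-diagonal and Hermitian. With a locally continuous choice of $g(0)$, it depends continuously on $\mathcal S^{\rm in}\in W^{1,1}_{\rm loc}$.

Convergence in $X$ implies local $L^1$ convergence of $Vq$ on the line $x=0$, and of $q$ on each horizontal line, locally uniformly in $t$. So the solutions $g$ of (1) at $\lambda=0$ converge in $C(\mathbb R;W^{1,1}_{\rm loc})$. The same is then true of $\mathcal S$, and (3) passes to the limit. ∎

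## 4 Riesz products and the loss of bounded variation

### 4.1 A solution with complex poles

Solutions of (2) that do not depend on $x$ satisfy $\dot u=i[Vu,u]$.

**Lemma 5.** *If $I\notin\mathbb RJ$, then for each $T>0$ this equation has a Hermitian solution with a component $u_\alpha$ whose Taylor series at $0$ has radius of convergence less than $T$.*

*Proof.* The Dynkin diagram is connected, so two adjacent simple roots have different speeds. They generate a subalgebra $\mathbf A_2$, $\mathbf B_2$ or $\mathbf G_2$, in which non-proportional roots have different speeds. The long roots of $\mathbf G_2$ form $\mathbf A_2$, so two cases remain.

Put $u=-iY$, with $Y$ in the real span of the elements $Y_\gamma=E_\gamma-E_{-\gamma}$. Then $\dot Y=[VY,Y]$. For $\mathbf A_2$ this span is $so(3)$, and the equation is Euler's top with three distinct coefficients.

For $\mathbf B_2$ the span is $so(3)\oplus\mathbb R$. The simple ideal has the orthogonal basis $Y_{e_1}$, $Y_{e_2}$, $Y_{e_1+e_2}\pm Y_{e_1-e_2}$, with a sign fixed by the structure constants. The central part of $VY$ drops out of the bracket. On the ideal we thus obtain Euler's top with coefficients
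$$v_{e_1},\qquad v_{e_2},\qquad \tfrac12(v_{e_1+e_2}+v_{e_1-e_2})=\frac{v_{e_1}J_1^2-v_{e_2}J_2^2}{J_1^2-J_2^2},\qquad J_k=e_k(J).$$
These are again distinct.

The separatrix of such a top has components proportional to $\operatorname{sech}\sigma t$, $\tanh\sigma t$ and $\operatorname{sech}\sigma t$, with arbitrary $\sigma>0$. It has poles at $\pm i\pi/(2\sigma)$. Take $\sigma$ large. ∎

### 4.2 Superposition of modulated solutions

With $\xi=xJ+tI$, the modulation
$$(\mathsf M_\lambda q)_\alpha=e^{i\lambda\alpha(\xi)}q_\alpha,\qquad\lambda\in\mathbb R,$$
maps solutions to solutions and preserves the reduction. Solutions with widely separated modulations hardly interact, as is usual in weakly nonlinear geometric optics.

**Lemma 6.** *Let $q^{-1},q^0,q^1$ be smooth complex solutions on the strip $|t|\le T$, with $C^1$ norms at most $M$. Put $\tilde q=\sum_j\mathsf M_{j\lambda}q^j$. For $\lambda\ge C(M,T)$, the solution $q$ with datum $\tilde q(\cdot,0)$ exists on the strip, and $|q-\tilde q|\le C(M,T)/\lambda$.*

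*Proof.* The error of $\tilde q$ in the $\alpha$-th equation is a sum of terms
$$\text{const}\cdot(v_\beta-v_\gamma)\,e^{i\lambda(l\alpha+(j-l)\beta)(\xi)}\,[q^j_\beta,q^l_\gamma],\qquad j\ne l,\quad\beta+\gamma=\alpha.$$
We have $\partial_\alpha\alpha(\xi)=0$, while $\partial_\alpha\beta(\xi)=\beta(J)(v_\beta-v_\alpha)\ne0$ by (5). Integration by parts shows that the integral of the error along an $\alpha$-characteristic is $O(1/\lambda)$. Since $\tilde q$ is bounded uniformly in $\lambda$, Gronwall's inequality and continuation in $t$ finish the proof. ∎

### 4.3 Choice of the frequencies

Fix $T,\varepsilon>0$, a root $\alpha$, a Hermitian datum $P\in C_c^\infty$ and a function $\chi\in C_c^\infty(\mathbb R)$. We shall choose frequencies $\lambda_1<\lambda_2<\cdots$ and use the Riesz products
$$P^{(k)}_\beta(x)=P_\beta(x)\prod_{j=1}^k\big(1+2w\cos(\lambda_j\beta(J)x)\big),\qquad\beta\in\Delta.$$
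Let $q^{(k)}(z,w)$ be the solution with datum $zP^{(k)}$. Take $z_0\in(0,1)$ with $z_0\|P\|_1\le\delta$. The parameters range over the union of
$$\Pi_{\mathbb R}=[0,1]\times[0,\tfrac12]\qquad\text{and}\qquad\Pi_{\mathbb C}=\{|z|\le z_0,\ |w|\le\tfrac12\}.$$
Both sets are invariant under $(z,w)\mapsto(zw,w)$. On $\Pi_{\mathbb R}$ the solutions are Hermitian and global. On $\Pi_{\mathbb C}$, the solution $q^{(0)}$ exists by Lemma 1.

Suppose that $\lambda_1,\dots,\lambda_{k-1}$ have been chosen. Lemma 6 gives, as $\lambda_k\to\infty$,
$$q^{(k)}(z,w)=q^{(k-1)}(z,w)+(\mathsf M_{\lambda_k}+\mathsf M_{-\lambda_k})\,q^{(k-1)}(zw,w)+O(1/\lambda_k).\tag{10}$$
This is uniform on $\Pi_{\mathbb R}$ for $|t|\le T+k$, and on $\Pi_{\mathbb C}$ for $|t|\le T$. In particular, by induction $q^{(k)}$ exists on $\Pi_{\mathbb C}$ for $|t|\le T$ and is holomorphic in $(z,w)$. On each strip the supports lie in a fixed compact set. We impose three conditions on $\lambda_k$.

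*First condition.* Identify $q_\alpha$ with its coefficient and put $s=\alpha(xJ+TI)$. For $\epsilon\in\{0,\pm1\}^k$ define
$$F^{(k)}_\epsilon(z,w)=\int\chi(x)\,e^{-is\sum_j\epsilon_j\lambda_j}\,q^{(k)}_\alpha(x,T;z,w)\,dx.$$
Insert (10) and integrate the oscillating terms by parts. For large $\lambda_k$ we obtain, on both parameter sets,
$$\big|F^{(k)}_{(\epsilon',\epsilon_k)}(z,w)-F^{(k-1)}_{\epsilon'}(zw^{|\epsilon_k|},w)\big|\le2^{-k}.\tag{11}$$

*Second condition.* For $w\in[0,\frac12]$ the Riesz factors are nonnegative. For large $\lambda_k$, all intervals $B$ and all roots $\beta$,
$$\Big|\int_B\big(|P^{(k)}_\beta|-|P^{(k-1)}_\beta|\big)dx\Big|\le\varepsilon2^{-k}.\tag{12}$$

*Third condition.* Let $z=1$ and $w\in[0,\frac12]$. Let $g^{(k)}$ be the solution of (1) at $\lambda=0$ for the potential $q^{(k)}$, equal to $1$ to the left of its support. The matrix $h=(g^{(k-1)})^{-1}g^{(k)}$ satisfies
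$$h_x=\Gamma h,\qquad\Gamma=i(g^{(k-1)})^{-1}\big(q^{(k)}-q^{(k-1)}\big)g^{(k-1)}.$$
By (10), $\Gamma$ is bounded uniformly in $\lambda_k$, and its primitive in $x$ is $O(1/\lambda_k)$. Integration by parts gives $h=1+O(1/\lambda_k)$. The Lipschitz constant of $g^{(k)}$ stays bounded as $\lambda_k\to\infty$.

Let $L_k$ be the supremum of $|q^{(j)}|$ over $j\le k$, $|t|\le T+k$ and $w\in[0,\frac12]$. By interpolation we can require, on the strip $|t|\le T+k$,
$$\|g^{(k)}-g^{(k-1)}\|_{C^{1-1/k}}\le\varepsilon2^{-k}e^{-kL_{k-1}}.\tag{13}$$

This fixes the sequence $\lambda_k$, independently of $w$.

### 4.4 Fourier coefficients of the limit

By (11), the functions $F^{(k)}_0$ converge uniformly to a function $F$, with $|F^{(k)}_0-F|\le2^{-k}$. Inside $\Pi_{\mathbb C}$ it is bounded and holomorphic, so
$$F(z,w)=\sum_{n\ge1}F_n(w)z^n,\qquad|F_n(w)|\le Cz_0^{-n}.\tag{14}$$
For $w=0$ all the $q^{(k)}$ coincide, and $F(z,0)=F^{(0)}(z)$.

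**Lemma 7.** *Let $0<w<\frac12$. Suppose that a subsequence of $\chi\,q^{(k)}_\alpha(x,T;1,w)\,dx$ converges, as distributions, to a finite measure $\mathfrak m$. Then $\sum_n|F_n(w)|\le\|\mathfrak m\|$.*

*Proof.* Let $K<j_1<\dots<j_m$. Expand the cosines below into exponentials and iterate (11) down to the index $K$. This gives
$$\Big|\int\cos(\lambda_{j_1}s)\cdots\cos(\lambda_{j_m}s)\,d\mathfrak m-F(w^m,w)\Big|\le2^{1-K}.$$
Put $Y_K=K^{-1}\sum_{j=K+1}^{2K}\cos(\lambda_js)$. In the expansion of $Y_K^m$, the terms with a repeated index form a fraction $O(1/K)$ of the total. Hence $\int Y_K^m\,d\mathfrak m\to F(w^m,w)$ as $K\to\infty$.

Let $\mathfrak n$ be a weak-$*$ limit point of the images of $\mathfrak m$ under $Y_K$. It is a measure on $[-1,1]$ with $\|\mathfrak n\|\le\|\mathfrak m\|$. Choose $m_0$ with $w^{m_0}<z_0$. For all $m\ge m_0$,
$$\int y^m\,d\mathfrak n(y)=F(w^m,w)=\sum_nF_n(w)\,w^{nm}.$$
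So the finite measures $y^{m_0}\mathfrak n$ and $\sum_nF_n(w)w^{nm_0}\delta_{w^n}$ have the same moments, and therefore coincide. Thus $\mathfrak n(\{w^n\})=F_n(w)$ for every $n$. ∎

### 4.5 Proof of Theorem 2

Take $u$ and $\alpha$ from Lemma 5, and $\chi$ with $\int\chi=1$. Let $P=u(0)$ on an interval $B$ so long that $D_B$ contains $\operatorname{supp}\chi\times[0,T]$. Then
$$F(z,0)=z\,u_\alpha(zT),$$
and this series has radius of convergence less than $1$.

Before choosing the $\lambda_k$, replace $P$ by $\mathsf M_{\lambda_0}P$ and $\chi$ by $e^{-i\lambda_0s}\chi$. This does not change $F(z,0)$. For large $\lambda_0$ it makes $|g^{(0)}-1|\le\varepsilon$ on $|t|\le T$, by the integration by parts used for (13).

*Existence.* Fix $w\in(0,\frac12)$. By (13), $g^{(k)}$ converges to some $g$ in every $C^\gamma$, $\gamma<1$, on every bounded time interval. The gauge equivalent solutions $\mathcal S^{(k)}$ converge in the same sense to a weak solution $\mathcal S=g^{-1}Jg$. It satisfies $|\mathcal S-J|\le C\varepsilon$ for $|t|\le T$, and $\varepsilon$ is arbitrary.

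By (12), the data $P^{(k)}$ are bounded in $L^1$, and their norms on short intervals are at most $\delta$, uniformly in $k$. Lemma 1 then bounds $\|q^{(k)}(t)\|_1$ for small $t$. By (4) and lower semicontinuity, the variation of $\mathcal S(\cdot,t)$ is bounded for these $t$, including $t=0$.

*Uniqueness.* We use the relative entropy method [18]. Let $\mathcal S'$ be a weak solution with the same datum. Write $\mathcal R=\mathcal S^{(k)}$ and
$$\mathcal E=\tfrac12|\mathcal S'-\mathcal R|^2=\langle J,J\rangle-\langle\mathcal S',\mathcal R\rangle,$$
with the Killing norm. Testing the equation for $\mathcal S'$ against $\mathcal R$ gives
$$\mathcal E_t+\partial_x\big(\langle f(\mathcal S'),\mathcal R\rangle-\langle I,J\rangle\big)=\langle f(\mathcal S'),\mathcal R_x\rangle-\langle\mathcal S',f(\mathcal R)_x\rangle.$$
Under a variation $[\mathcal R,Z]$ of $\mathcal R$, the value $f(\mathcal R)$ varies by $[f(\mathcal R),Z]$. Also $[\mathcal R,f(\mathcal R)]=0$. By invariance of the Killing form, the flux and the right side therefore vanish to second order at $\mathcal S'=\mathcal R$. They are bounded by $C\mathcal E$ and $CL_k\mathcal E$, respectively.

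By (13), $\mathcal E\le C4^{-k}e^{-2kL_k}$ at $t=0$. Gronwall's inequality on a trapezoid gives, for almost every $t$ and large $k$,
$$\int_{-R}^R\mathcal E(x,t)\,dx\le C(R+t)\,4^{-k}e^{(Ct-2k)L_k}\longrightarrow0.$$
Hence $\mathcal S'=\mathcal S$.

*Infinite variation.* Suppose that $\mathcal S(\cdot,T)$ has bounded variation for every $w\in(0,\frac12)$. By (4),
$$\alpha(J)\,q^{(k)}_\alpha\,dx=-i\big(g^{(k)}\,d\mathcal S^{(k)}\,(g^{(k)})^{-1}\big)_\alpha.$$
The Stieltjes integral $\int\phi\,d\psi$ is jointly continuous on $C^\gamma\times C^\gamma$ for $\gamma>\frac12$ [19]. So at $t=T$ the right side converges, as a distribution, to the finite measure $-i(g\,d\mathcal S\,g^{-1})_\alpha$. By Lemma 7, the sequence $F_n(w)$ is bounded for each such $w$.

We now argue as in Hartogs' lemma. The functions $\phi_n=n^{-1}\log|F_n|$ are subharmonic in $|w|<\frac12$. By (14) they have a common upper bound $A>0$, and we have just shown that $\limsup\phi_n\le0$ on $(0,\frac12)$.

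Let $\omega_\theta$ be the harmonic measure at $0$ of the disc $|w|<\frac14$ slit along $[\theta,\frac14]$. Fatou's lemma gives
$$\limsup_n\phi_n(0)\le\limsup_n\int\phi_n\,d\omega_\theta\le A\,\omega_\theta\big(\{|w|=\tfrac14\}\big).$$
The right side tends to $0$ with $\theta$, by Beurling's projection estimate. So $F(z,0)$ has radius of convergence at least $1$, a contradiction.

Thus $\mathcal S(\cdot,T)$ has infinite variation for some $w$. For this $w$, lower semicontinuity and (4) give $\|q^{(k)}(T)\|_1\to\infty$, which is the last claim of the theorem. ∎

## 5 Example: $\mathfrak g\simeq\mathbf A_2$ algebra

Let $v_1,v_2,v_3$ and $\partial_1,\partial_2,\partial_3$ correspond to the entries $q_{12},q_{23},q_{13}$. Assume $v_1>v_2$, so that $v_1>v_3>v_2$. The three-wave system is
$$\partial_1q_{12}=i(v_3-v_2)q_{13}\bar q_{23},\qquad\partial_2q_{23}=i(v_1-v_3)\bar q_{12}q_{13},\qquad\partial_3q_{13}=i(v_1-v_2)q_{12}q_{23}.$$
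Consider smooth compactly supported data describing a collision: $q_{13}=0$, the support of $q_{23}$ lies to the left of that of $q_{12}$, and
$$\|q_{12}\|_1\le A_1,\qquad\|q_{23}\|_1\le A_2.$$

**Theorem 3.** *The supremum of $\|q_{13}(t)\|_1$ over all such data and all $t>0$ equals*
$$\arcsin(\sinh A_1\sinh A_2)$$
*if $\sinh A_1\sinh A_2\le1$, and is infinite otherwise.*

*Proof.* First take $(q_{12},q_{23},q_{13})=(\rho_1,\rho_2,i\rho_3)$ with real $\rho_j$, a form preserved by the flow. Let the data be $z$ times nonnegative functions with integrals $A_1,A_2$, where $z$ is small. By Lemma 1 with $B=\mathbb R$, each $\rho_j$ approaches a travelling wave in $L^1$ as $t\to\infty$. Call its integral $A_j'$.

The transition matrix of (1) over the whole line at $\lambda=0$ is conserved. The waves leave in reversed order, so
$$R_1(zA_1)R_2(zA_2)=R_2(A_2')R_3(A_3')R_1(A_1'),$$
where
$$R_1(A)=e^{iA(E_{12}+E_{21})},\qquad R_2(A)=e^{iA(E_{23}+E_{32})},\qquad R_3(A)=e^{A(E_{31}-E_{13})}.$$
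The entries $(1,3)$ and $(1,2)$ give
$$\sin A_3'=\sin zA_1\sin zA_2,\qquad\sin A_1'\cos A_3'=\sin zA_1\cos zA_2.$$
The entry $(2,3)$ gives the second relation with the indices $1$ and $2$ exchanged.

Continue analytically to $z=i\zeta$ and put $(\rho_1,\rho_2,\rho_3)=(i\varphi_1,i\varphi_2,-\varphi_3)$. We obtain the explosive three-wave system [20]:
$$\partial_1\varphi_1=(v_3-v_2)\varphi_2\varphi_3,\qquad\partial_2\varphi_2=(v_1-v_3)\varphi_1\varphi_3,\qquad\partial_3\varphi_3=(v_1-v_2)\varphi_1\varphi_2.$$
For $t\ge0$ its Picard terms $\varphi_j^{[n]}$ are nonnegative. Their integrals in $x$ increase, as $t\to\infty$, to the Taylor coefficients of the functions $m_j(\zeta)$ defined by
$$\sin m_3=\sinh\zeta A_1\sinh\zeta A_2,\qquad\sinh m_1=\frac{\sinh\zeta A_1\cosh\zeta A_2}{\cos m_3},$$
and symmetrically for $m_2$. By Pringsheim's theorem, these three series converge at $\zeta=1$ if $\sinh A_1\sinh A_2<1$. The series for $m_3$ diverges there if $\sinh A_1\sinh A_2>1$.

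*Upper bound.* For any admissible datum, the Picard terms of $q$ are dominated by those of the explosive system with data $|q_{12}|,|q_{23}|$. If $\sinh A_1\sinh A_2<1$, the Picard series of $q$ therefore converges in $X$ on $t\ge0$. Its sum is the solution, and $\|q_{13}(t)\|_1\le m_3(1)$. The case of equality follows from the continuity in Theorem 1.

*Lower bound.* Apply Section 4.3 to a nonnegative admissible profile $P$ with integrals slightly below $A_1,A_2$. Take $\alpha$ to be the highest root and $\chi=1$ on the support at time $T$. By (12), all the $P^{(k)}$ are admissible if $\varepsilon$ is small.

If the supremum is finite, then weak-$*$ compactness and Lemma 7 show that it is at least $\sum_n|F_n(w)|$ for every $w\in(0,\frac12)$. Letting $w\to0$, we see that it is at least
$$\sum_n|F_n(0)|=\sum_n\int\varphi_3^{[n]}(x,T)\,dx.$$
Now let $T\to\infty$, and let the integrals of $P$ tend to $A_1,A_2$. The bound becomes the sum of the Taylor coefficients of $m_3$. This sum is $m_3(1)$ if $\sinh A_1\sinh A_2\le1$, and is infinite otherwise. ∎

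## 6 Discussion

The gauge equivalence of [1] persists for all time in the class $q\in L^1_{\rm loc}$, $\mathcal S\in W^{1,1}_{\rm loc}$, for the classical and the exceptional algebras alike. It fails in the larger class where $q$ is a measure. There the solution $\mathcal S$ can remain unique and Hölder continuous while the potential ceases to be a measure.

The proofs show where the difference lies. Translation is continuous in $L^1$, which makes the family (8) precompact. It is not continuous in the norm of measures. Theorem 2 also shows that precompactness in Proposition 2 cannot be replaced by boundedness.

We have treated only the compact reduction; other reductions can blow up even from smooth data [20]. Our argument does not identify the parameter $w$ or the first time at which the variation becomes unbounded. These questions remain open, as does the propagation of bounded variation for data with jumps but no Cantor part.
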